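\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Bo}{\mathcal{B}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\To}{\mathcal{T}}
\newcommand{\Eo}{\mathcal{E}}
\newcommand{\No}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Df}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{Ex}{Example}

\begin{document}

\title[Summable solutions of the Goursat problem: a short proof]{Summable solutions of the Goursat problem with constant coefficients: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

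\begin{abstract}
We give a short, self-contained proof of a corrected form of Michalik's theorem on summable solutions of the Goursat problem for operators with constant coefficients and a single positive slope. The tools are a Borel transform in both variables, polynomial interpolation and the contraction principle. Examples show that the original statement needs correcting.
\end{abstract}

\maketitle

\section{Introduction}
Let $P$ be a polynomial in two variables. This note is about formal power series solutions of the Goursat problem
\begin{equation}
\label{eq:goursat}
\left\{
\begin{array}{l}
P(\partial_t,\partial_z)u(t,z)=f(t,z)\\
u(t,z)-v(t,z)=O(t^jz^{\alpha}).
\end{array}
\right.
\end{equation}

The classical existence theorems for (\ref{eq:goursat}) require a spectral condition on the coefficients \cite{G,W}. Leray \cite{Le} showed what can go wrong without it. Miyake and Yoshino \cite{M-Y} replaced it, in the Gevrey spaces $\Oo[[t]]_s$, by conditions on a Toeplitz symbol.

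Summability has been studied mostly for the Cauchy problem: see \cite{L-M-S} for the heat equation and \cite{B04,Mic7,Mic8,Mic9} for general equations with constant coefficients. For (\ref{eq:goursat}) itself, the only summability theorem we know is the main theorem of Michalik \cite[Theorem 4]{M}, and we know of no other proof of it. Its hypotheses are recalled in Section \ref{se:conditions}. The Newton polygon has one positive slope $K=1/s$, and the characteristic roots of order $q=1+s$ have leading coefficients with arguments in $\eta+2\pi\ZZ/p$. Let $\Bo_s$ be the modified Borel transform in $t$. Let $\Eo^*$ be the space of functions that lie in $\Oo^{K,qK}(\hat S_d\times\hat S_{(d+\eta+2n\pi/p)/q})$ for every $n\in\ZZ$. The theorem makes four assertions.
\begin{enumerate}
\item[(M1)] For $f,v\in\Oo[[t]]_s$ there is exactly one solution $u\in\Oo[[t]]_s$.
\item[(M2)] If $\Bo_su\in\Eo^*$, then $\Bo_sf,\Bo_sv\in\Eo^*$.
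\item[(M3)] If $\Bo_sf,\Bo_sv\in\Eo^*$, then $\Bo_su\in\Eo^*$.
\item[(M4)] If $\Bo_sf,\Bo_sv\in\Eo^*$, then $u$ is $K$-summable in the direction $d$.
\end{enumerate}

\emph{The theorem cannot be proved exactly as printed.} Assertion (M3) is false already for the heat equation (Example \ref{ex:1}). It stays false if continuation is understood in each variable separately (Example \ref{ex:2}). Assertion (M4) is false for $p=2$ (Example \ref{ex:3}).

For the whole class of operators treated in \cite{M}, Theorem \ref{th:main} gives the following.
\begin{itemize}
\item (M1) and (M2) hold as stated. So does (M4) if $p=1$, or if $(j,\alpha)$ corresponds to an end point of the side of slope $K$.
\item For every $p$, (M4) holds once the data are continued in $t$ in all the directions $d+2n\pi/p$. Then $\Bo_su$ continues, with the expected growth, in each variable separately.
\item With these directions, the equivalence (M2)--(M3) becomes true when $\Bo_s$ is replaced by a Borel transform $\To$ in both variables. This replacement only weakens the assumption on the data.
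\end{itemize}

The argument in \cite{M} rests on the theorem of Miyake and Yoshino and on the moment pseudodifferential calculus of \cite{Mic7,Mic8,Mic9}. It also needs ramified variables, confluent Vandermonde systems and control of exponential types. We use none of these. After the transform $\To$, the principal part of $P$ acts as multiplication by a polynomial, and (\ref{eq:goursat}) becomes division by this polynomial up to unknown boundary terms. We find the boundary terms by interpolating alternately in $t$ and in $z$, and we treat the rest of $P$ as a Volterra perturbation. One weight makes both steps contractions. The existence statement (M1) is the special case with no sectors.

Several ingredients are borrowed. That a gap between the characteristic roots makes the passage from one axis to the other a contraction is the central idea of \cite[Lemma 5 and Example 1]{M}. The Toeplitz symbol, its factorisation and the role of finite sections come from \cite{M-Y}, whose norms also involve a single factorial of a weighted degree. Borel transforms of the type of $\To$ appear in \cite{B05,C-M}. Determining boundary terms on the zero set of the symbol is the kernel method, see \cite{B-P}. The alternation is modelled on Schwarz's method, and the use of an exponential weight on Bielecki's.

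Sections 2--5 fix notation, compare the two Borel transforms, state the hypotheses and solve the problem formally. The estimates are in Section 6. They are combined in Section 7, and Section 8 contains the main theorem and the examples.

\section{Notation}
Throughout, $s>0$ is rational,
$$q=1+s,\qquad K=1/s,\qquad \rho=qK=1+K,$$
and $b$ is the denominator of $q$. The \emph{weight} of $t^kz^\beta$ is $qk+\beta\in b^{-1}\NN_0$, and \emph{homogeneous} always refers to this weight. We put
$$r=r(t,z)=\max\{|t|^{1/q},|z|\},$$
so a homogeneous polynomial of weight $\omega$ is $O(r^\omega)$.

Let $\Sigma\subset\RR/2\pi\ZZ$ be a finite, possibly empty, set of directions. By $\hat S_\Sigma$ we mean the union of a disc centred at $0$ and of open infinite sectors bisected by the directions in $\Sigma$. The radius and the openings are unspecified and may be decreased.

\begin{Df}
The space $\Eo(\Sigma_1,\Sigma_2)$ consists of the convergent series $g(t,z)$ whose sums extend holomorphically to some $\hat S_{\Sigma_1}\times\hat S_{\Sigma_2}$ and satisfy there $|g|\le Ae^{Br^\rho}$ for some $A,B>0$.
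\end{Df}

Since $r^\rho=\max\{|t|^K,|z|^{qK}\}$, this is the growth denoted by $\Oo^{K,qK}$ in \cite{M}.

If $g$ is holomorphic on an open set $U\subset\CC$ containing the disc $|x-a|<\delta$, then
\begin{equation}
\label{eq:dd}
\sup_{x\in U}\Big|\frac{g(x)-g(a)}{x-a}\Big|\le\frac2\delta\sup_U|g|.
\end{equation}
This is clear outside the disc, and inside it is the Schwarz lemma.

\section{Formal power series: two Borel transforms and summability}
We write formal series as $u=\sum u_{k\beta}t^kz^\beta/(k!\,\beta!)$, and $\partial_t^{-1},\partial_z^{-1}$ denote integration from $0$.

\begin{Df}
The \emph{modified} and the \emph{total Borel transform} of $u$ are
$$
\Bo_su=\sum_{k,\beta}\frac{u_{k\beta}\,t^kz^\beta}{\Gamma(1+qk)\,\beta!},\qquad
\To u=\sum_{k,\beta}\frac{u_{k\beta}\,t^kz^\beta}{\Gamma(1+qk+\beta)}.
$$
As in \cite{M}, $u\in\Oo[[t]]_s$ means that $\Bo_su\in\Eo(\emptyset,\emptyset)$, and $u$ is \emph{$K$-summable in the direction $d$} if $\Bo_su\in\Eo(\{d\},\emptyset)$.
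\end{Df}

We shall use the operators
$$
\vartheta=qt\partial_t+z\partial_z,\qquad \Delta_zg=\frac{g(t,z)-g(t,0)}{z},\qquad
I^ng=\frac1{\Gamma(n)}\int_0^1(1-\theta)^{n-1}g(\theta^qt,\theta z)\,d\theta\quad(n>0),
$$
and $\Delta_t$, defined like $\Delta_z$. A monomial of weight $\omega$ is multiplied by $\omega$ under $\vartheta$, and by $\Gamma(1+\omega)/\Gamma(1+\omega+n)$ under $I^n$. These operators, as well as $\partial_z^{\pm1}$ and multiplication by polynomials, preserve $\Eo(\Sigma_1,\Sigma_2)$. This follows from Cauchy's inequalities and the fact that $\hat S_\Sigma$ is star-shaped.

\begin{Prop}
\label{pr:stable}
Each of the conditions $\To u\in\Eo(\Sigma_1,\Sigma_2)$ and $\Bo_su\in\Eo(\Sigma_1,\Sigma_2)$ is preserved when $\partial_t^{\pm1}$ or $\partial_z^{\pm1}$ is applied to $u$.
\end{Prop}
\begin{proof}
Fix an integer $m>q$. On monomials one checks that
$$
\To\partial_z^{-1}=zI^1\To,\quad \To\partial_z=\Delta_z\vartheta\To,\quad
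\To\partial_t^{-1}=tI^q\To,\quad \To\partial_t=\Delta_t\prod_{l=1}^m(\vartheta-q+l)\,I^{m-q}\To.
$$
The transform $\Bo_s$ commutes with $\partial_z^{\pm1}$. It satisfies the last two formulas with $\vartheta$ and $I^n$ acting on $t$ alone.
\end{proof}

\begin{Prop}
\label{pr:compare}
We have
$$
\Bo_su\in\Eo(\Sigma_1,\Sigma_2)\ \Longrightarrow\ \To u\in\Eo(\Sigma_1,\Sigma_2)\ \Longrightarrow\ \Bo_su\in\Eo(\Sigma_1,\emptyset)\cap\Eo(\emptyset,\Sigma_2).
$$
In particular, $u\in\Oo[[t]]_s$ if and only if $\To u\in\Eo(\emptyset,\emptyset)$.
\end{Prop}
\begin{proof}
Euler's beta integral gives
$$\To u=(1+\vartheta)\int_0^1\Bo_su\big(\theta^qt,(1-\theta)z\big)\,d\theta,$$
and the first implication follows. The constant term of $(1+1/\xi)^{qk}(1+\xi)^\beta$ at $\xi=\infty$ is $\binom{qk+\beta}{\beta}$. Hence, for $(t,z)$ near the origin,
$$
\Bo_su(t,z)=\frac1{2\pi i}\oint\To u\big((1+1/\xi)^qt,(1+\xi)z\big)\frac{d\xi}{\xi},
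$$
where the contour surrounds $[-1,0]$.

If the contour is a large circle, then $(1+1/\xi)^q$ is close to $1$ and $1+\xi$ is bounded, so $\Bo_su\in\Eo(\Sigma_1,\emptyset)$. Now collapse the contour onto a small circle $|\xi|=\delta$ and the two banks of $[-1,-\delta]$. Then $(1+1/\xi)^q$ is bounded, and $1+\xi$ lies in $[0,1]$ or close to $1$. So $\Bo_su\in\Eo(\emptyset,\Sigma_2)$.
\end{proof}

\section{Conditions in the Goursat problem}
\label{se:conditions}
The second line of (\ref{eq:goursat}) says that $t^jz^\alpha$ divides $u-v$. As in \cite{M}, the \emph{Goursat data} $v$ contain no monomial divisible by $t^jz^\alpha$. From now on we assume the following.
\begin{enumerate}
\item[(A)] $P(\lambda,\zeta)=\sum a_{ml}\lambda^m\zeta^l$ is monic in $\lambda$ of degree $M=M_1+M_2$, with $M_1\geq1$. As $\zeta\to\infty$, $M_1$ of its roots are asymptotic to $\lambda_k\zeta^q$, where $|\lambda_1|\ge\dots\ge|\lambda_{M_1}|>0$. The other $M_2$ roots are $O(\zeta)$.
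\item[(B)] $(j,\alpha)=(M-\nu,q\nu)\in\NN_0^2$ with $0\le\nu\le M_1$, and $|\lambda_\nu|>|\lambda_{\nu+1}|$. Here $\lambda_0=\infty$ and $\lambda_{M_1+1}=0$.
\item[(C)] Let $\sigma(\xi)=\xi^{-\nu}\prod_{k=1}^{M_1}(1-\lambda_k\xi)=\sum\sigma_k\xi^k$. The Toeplitz matrix $T_\sigma(n)=(\sigma_{k-k'})_{0\le k,k'\le n}$ is invertible for every $n\in\NN_0$.
\end{enumerate}

\begin{Rem}
These are the hypotheses of \cite[Theorem 4]{M}. The gap in (B) is printed there at the index $M_1-j$, which can be negative. The index $\nu=M-j$ is the one given by \cite[Theorem 2]{M}, on which the proof there relies. The two agree when $M_2=0$.
\end{Rem}

Rescaling $t$ by a positive number multiplies all $\lambda_k$ by a common positive factor. It affects neither (A)--(C) nor our spaces. We may therefore fix $\tau\in(0,1)$ and assume that
\begin{equation}
\label{eq:tau}
|\lambda_{\nu+1}|<\tau^q<\tau^{-q}<|\lambda_\nu|.
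\end{equation}

\section{Formal solutions and the factorisation of the principal part}
Put $\kappa=qM_1$ and $\mu=\kappa-\alpha$. By (A) and Vieta's formulas,
\begin{equation}
\label{eq:support}
a_{ml}\ne0\quad\Longrightarrow\quad n_{ml}:=qM-qm-l\ge0\quad\text{and}\quad m+l\le M_2+\kappa.
\end{equation}
The terms with $n_{ml}=0$ add up to the principal part $\lambda^{M_2}\prod_k(\lambda-\lambda_k\zeta^q)$. Consequently
$$
Q(t,z):=\sum_{n_{ml}=0}a_{ml}t^{M-m}z^{\kappa-l}=\prod_{k=1}^{M_1}(z^q-\lambda_kt)
$$
is a homogeneous polynomial of weight $\kappa$. Up to a nonzero constant it equals $Q_1Q_2$, where
$$
Q_1=\prod_{k\le\nu}(t-z^q/\lambda_k),\qquad Q_2=\prod_{\nu<k\le M_1}(z^q-\lambda_kt).
$$

Both factors are polynomials. Indeed, $n_{ml}=0$ forces $b\mid M-m$, so the family $(\lambda_k)$ is invariant under multiplication by $b$-th roots of unity. By the gap in (B), so are its parts $k\le\nu$ and $k>\nu$. Thus $Q_1$ is monic in $t$ of degree $\nu$, $Q_2$ is monic in $z$ of degree $\mu$, and $q\nu+\mu=\kappa$. Also $\sigma_k=0$ unless $b\mid k$. By (\ref{eq:tau}),
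\begin{equation}
\label{eq:zeros}
Q_1(t,z)=0\ \Longrightarrow\ |t|^{1/q}\le\tau|z|,\qquad\quad Q_2(t,z)=0\ \Longrightarrow\ |z|\le\tau|t|^{1/q}.
\end{equation}

\begin{Df}
A pair $(\Sigma_1,\Sigma_2)$ is \emph{admissible} if, for $t,z\neq0$,
\begin{align*}
Q_1(t,z)=0\ \text{ and }\ \arg z\in\Sigma_2\quad&\Longrightarrow\quad\arg t\in\Sigma_1,\\
Q_2(t,z)=0\ \text{ and }\ \arg t\in\Sigma_1\quad&\Longrightarrow\quad\arg z\in\Sigma_2.
\end{align*}
\end{Df}

Let $L=P(\partial_t,\partial_z)\partial_t^{-j}\partial_z^{-\alpha}$. For $n=n_{ml}>0$ define
$$
L_{ml}=t^{M-m}z^{\kappa-l}I^n\quad\text{if }l\le\kappa,\qquad\quad L_{ml}=t^{M-m}\Delta_z^{l-\kappa}I^n\quad\text{if }l>\kappa.
$$
We write $G\equiv G'$ if the coefficients of $t^kz^\beta$ in $G$ and $G'$ agree whenever $k\ge\nu$ and $\beta\ge\mu$.

\begin{Prop}
\label{pr:formal}
The operator $L$ does not decrease weights and is bijective on $\CC[[t,z]]$. For every formal series $w$, with $W=\To w$,
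\begin{equation}
\label{eq:transformed}
t^\nu z^\mu\,\To Lw\equiv QW+\sum_{n_{ml}>0}a_{ml}L_{ml}W.
\end{equation}
\end{Prop}
\begin{proof}
We have $(Lw)_{k\beta}=\sum a_{ml}w_{k+m-j,\beta+l-\alpha}$, where coefficients with a negative index are zero. Since $qj+\alpha=qM$, the term $(m,l)$ raises weights by $n_{ml}$. The coefficient of $t^{k+\nu}z^{\beta+\mu}$ on either side of (\ref{eq:transformed}) is therefore $(Lw)_{k\beta}/\Gamma(1+qk+\beta)$.

The terms with $n_{ml}=0$ act on homogeneous polynomials of weight $\omega$ by the matrix $(\sigma_{k-k'})$. Here $k$ and $k'$ run through the integers of $[0,\omega/q]$ in one residue class modulo $b$. This matrix is a direct summand of $T_\sigma(\lfloor\omega/q\rfloor)$, so it is invertible. Thus $L$ is block triangular with invertible diagonal blocks.
\end{proof}

\section{Crucial lemmas}
Fix an admissible pair $(\Sigma_1,\Sigma_2)$ and numbers $r_0,\theta_0>0$. Put
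$$\varepsilon=K/b=(qb-b)^{-1}\in(0,1],\qquad\gamma=\varepsilon/(2\kappa).$$

We work on sectors that narrow slowly towards infinity. Let $\Theta_1(t)=\dist(\arg t,\Sigma_1)/q$ and $\Theta_2(z)=\dist(\arg z,\Sigma_2)$, where the distance to $\emptyset$ is $\infty$. Set $\Omega=\Omega_1\times\Omega_2$ with
\begin{align*}
\Omega_1&=\{0\}\cup\big\{t\neq0\colon\ \min\{\Theta_1(t),2\theta_0\}<\theta_0+\theta_0(r_0/|t|^{1/q})^\gamma\big\},\\
\Omega_2&=\{0\}\cup\big\{z\neq0\colon\ \min\{\Theta_2(z),2\theta_0\}<\theta_0+\theta_0(r_0/|z|)^\gamma\big\}.
\end{align*}
These sets are open and star-shaped. The set $\Omega_1$ contains the disc $|t|^{1/q}<r_0$ and the sectors $\Theta_1<\theta_0$. It is contained in the union of that disc and the sectors $\Theta_1<2\theta_0$. The analogous statements hold for $\Omega_2$.

\begin{Lem}
\label{le:discs}
There is $c>0$ with the following properties.
\begin{enumerate}
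\item[(a)] Let $z\in\Omega_2$ and $y=|z|>0$. The discs of radius $cy^q(1+y)^{-\gamma}$ centred at the zeros of $Q_1(\cdot,z)$ lie in $\Omega_1\cap\{|t|^{1/q}<\tau y\}$.
\item[(b)] Let $t\in\Omega_1$ and $y=|t|^{1/q}>0$. The discs of radius $cy(1+y)^{-\gamma}$ centred at the zeros of $Q_2(t,\cdot)$ lie in $\Omega_2\cap\{|z|<\tau y\}$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $Q_1(t_0,z)=0$, so that $|t_0|=y^q/|\lambda_k|$ for some $k\le\nu$. The zero set of $Q_1$ is invariant under $(t,z)\mapsto(e^{iq\theta}t,e^{i\theta}z)$. Rotating $\arg z$ to the nearest point of $\Sigma_2$ and using admissibility, we get $\Theta_1(t_0)\le\Theta_2(z)$. (This is trivial if $\Sigma_2=\emptyset$.)

A point $t$ of the disc about $t_0$ satisfies $|t/t_0-1|<c|\lambda_1|(1+y)^{-\gamma}$. For small $c$ this gives $|t|^{1/q}<\tau y$, by (\ref{eq:tau}). It also gives $\Theta_1(t)\le\Theta_2(z)+2c|\lambda_1|y^{-\gamma}$. If moreover $2c|\lambda_1|\le\theta_0r_0^\gamma(\tau^{-\gamma}-1)$, then
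$$
\min\{\Theta_1(t),2\theta_0\}<\theta_0+\theta_0(r_0/y)^\gamma+2c|\lambda_1|y^{-\gamma}\le\theta_0+\theta_0\big(r_0/(\tau y)\big)^\gamma,
$$
so $t\in\Omega_1$. Part (b) follows in the same way with the variables interchanged.
\end{proof}

For $N\ge1$ we introduce the weights
$$
\phi(r)=r^Ne^{Nr^\rho},\qquad\psi(r)=r^\kappa(1+r)^{-\varepsilon/2}\phi(r),\qquad\chi(r)=r^\kappa(1+r)^{-\varepsilon}\phi(r).
$$
Let $X_\phi$ be the Banach space of $g\in\Oo(\Omega)$ with $\|g\|_\phi=\sup|g|/\phi(r)<\infty$, and define $X_\psi$ and $X_\chi$ likewise. Note that $\psi(r)/r^\kappa$ and $\psi(r)/\phi(r)$ are increasing. In this section \emph{the constants $C$ do not depend on $N$}.

The next lemma inverts the principal part, with a loss of only $(1+r)^\varepsilon$.

\begin{Lem}
\label{le:division}
For all large $N$ there is a linear operator $J\colon X_\chi\to X_\phi$ such that $\|J\|\le C$ and $Q\cdot JG\equiv G$ for every $G\in X_\chi$.
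\end{Lem}
\begin{proof}
\textit{Step 1. Interpolation.}
For $g\in\Oo(\Omega)$ let $R_1g(\cdot,z)$ be the polynomial of degree $<\nu$ that interpolates $g(\cdot,z)$ at the zeros $t_1,\dots,t_\nu$ of $Q_1(\cdot,z)$, counted with multiplicity. These zeros lie in $\Omega_1$, by Lemma \ref{le:discs}. Hermite's formula
$$
\frac{g-R_1g}{Q_1}(t,z)=\frac1{2\pi i}\oint\frac{g(\xi,z)\,d\xi}{Q_1(\xi,z)(\xi-t)},
$$
with a cycle in $\Omega_1$ around $t,t_1,\dots,t_\nu$, shows that $(g-R_1g)/Q_1$ and $R_1g$ are holomorphic on $\Omega$. Define $R_2$ in the same way, using $Q_2$ and the variable $z$. If $Q_1=1$ or $Q_2=1$, the corresponding operator is zero.

We prove the estimates for $R_1$. Those for $R_2$ follow on exchanging $(t,q,\nu)$ with $(z,1,\mu)$ and using Lemma \ref{le:discs}(b). By continuity it suffices to treat points $(t,z)\in\Omega$ with $y=|z|>0$.

Let $V$ be the union of the discs of Lemma \ref{le:discs}(a), and let $\delta=cy^q(1+y)^{-\gamma}$ be their radius. Put $g_0=g(\cdot,z)$ and $g_l(x)=(g_{l-1}(x)-g_{l-1}(t_l))/(x-t_l)$. Newton's formula reads
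$$
R_1g(t,z)=\sum_{l<\nu}g_l(t_{l+1})(t-t_1)\cdots(t-t_l),\qquad g(t,z)-R_1g(t,z)=Q_1(t,z)g_\nu(t).
$$
By (\ref{eq:dd}), for every open set $U$ with $V\subset U\subset\Omega_1$,
\begin{equation}
\label{eq:newton}
\sup_U|g_l|\le(2/\delta)^l\sup_U|g_0|.
\end{equation}
We have $|t-t_l|\le2r^q$, $\gamma\nu\le\varepsilon/2$ and $(r/y)^{q\nu}\le(r/y)^\kappa\le\psi(r)/\psi(y)$. Taking $U=V$, we obtain
\begin{equation}
\label{eq:remainder}
\frac{|R_1g(t,z)|}{\psi(r)}\le C(1+y)^{\varepsilon/2}\,\frac{\sup_V|g(\cdot,z)|}{\psi(y)}.
\end{equation}
On $V\times\{z\}$ the function $r$ equals $y$. Hence $\|R_1G\|_\psi\le C\|G\|_\chi$, and likewise $\|R_2G\|_\psi\le C\|G\|_\chi$.

\medskip
\textit{Step 2. Contraction.}
Let $\No_1\subset X_\psi$ be the closed subspace of polynomials in $t$ of degree $<\nu$. Let $\No_2\subset X_\psi$ be that of polynomials in $z$ of degree $<\mu$.

Take $g\in\No_2$ with $\|g\|_\psi\le1$, and $x\in V$. Since $|x|^{1/q}<\tau y$, the polynomial $g(x,\cdot)$ is bounded by $\psi(\tau y)$ on the disc of radius $y_0=\min\{\tau y,r_0\}$. Its degree is less than $\mu\le\kappa$, so Cauchy's inequalities give
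$$
|g(x,z)|\le C(y/y_0)^\mu\psi(\tau y)\le C(1+y)^\kappa\psi(\tau y).
$$
Moreover $\psi(\tau y)/\psi(y)\le\phi(\tau y)/\phi(y)\le\tau^Ne^{-(1-\tau^\rho)y^\rho}$. So (\ref{eq:remainder}) yields $\|R_1g\|_\psi\le C\tau^N$. For large $N$, both $R_1\colon\No_2\to\No_1$ and $R_2\colon\No_1\to\No_2$ therefore have norm at most $1/2$.

It follows that for $G\in X_\chi$ the system
$$
A_1=-R_1(G+A_2),\qquad A_2=-R_2(G+A_1)
$$
has a unique solution in $\No_1\times\No_2$, and that this solution is linear in $G$. The function $Z=G+A_1+A_2$ satisfies $Z\equiv G$ and $\|Z\|_\psi\le C\|G\|_\chi$. Since $R_1A_1=A_1$ and $R_2A_2=A_2$, we also have $R_1Z=R_2Z=0$.

\medskip
\textit{Step 3. Division.}
Put $JG=Z/Q$. Both $Z/Q_1$ and $Z/Q_2$ are holomorphic on $\Omega$, and by (\ref{eq:zeros}) $Q_1$ and $Q_2$ have no common zero other than the origin. So $JG$ is holomorphic off the origin, and hence on $\Omega$ by Hartogs' theorem.

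Suppose that $|t|^{1/q}<|z|=r$. Then $|Q_2(t,z)|\ge(1-\tau)^\mu r^\mu$ by (\ref{eq:zeros}). Apply (\ref{eq:newton}) with $g=Z$, $l=\nu$ and $U=\{x\in\Omega_1\colon|x|^{1/q}<r\}$. This gives
$$
|(Z/Q_1)(t,z)|\le Cr^{-q\nu}(1+r)^{\varepsilon/2}\psi(r)\|Z\|_\psi .
$$
As $q\nu+\mu=\kappa$, we conclude that $|JG(t,z)|\le C\phi(r)\|Z\|_\psi$. The case $|z|<|t|^{1/q}$ is symmetric, and the case of equality follows by continuity.
\end{proof}

\begin{Lem}
\label{le:lower}
Let $a_{ml}\neq0$ and $n=n_{ml}>0$. For all large $N$ we have $L_{ml}=QH'+H''$, where $H'\colon X_\phi\to X_\phi$ and $H''\colon X_\phi\to X_\chi$ are linear operators of norm at most $CN^{-n}$.
\end{Lem}
\begin{proof}
Let $\|W\|_\phi\le1$ and $g=I^nW$. For $0\le\theta\le1$ we have $\phi(\theta r)\le\phi(r)e^{-N(1-\theta)(1+r^\rho)}$. Hence
$$
|g|\le\big(N(1+r^\rho)\big)^{-n}\phi(r)\le\Phi(r):=CN^{-n}(1+r)^{-\rho n}\phi(r).
$$
The function $\Phi$ is increasing if $N\ge\rho n$.

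If $l\le\kappa$, take $H'=0$. The monomial $t^{M-m}z^{\kappa-l}$ has weight $\kappa+n$, and $(\rho-1)n=Kn\ge\varepsilon$. So $|L_{ml}W|\le r^{\kappa+n}\Phi(r)\le CN^{-n}\chi(r)$.

Now let $h=l-\kappa\ge1$ and $k=M_2-m$. By (\ref{eq:support}), $k\ge h$ and $n=qk-h\ge(q-1)k$. Therefore
\begin{equation}
\label{eq:critical}
qk=n+h\le\rho n.
\end{equation}
Since $Q(1,0)\ne0$, we can write $t^{M_1}=c_1Q+zQ^*$, with $c_1\in\CC$ and $Q^*$ a homogeneous polynomial of weight $\kappa-1$. Then $L_{ml}W=t^{M_1+k}\Delta_z^hg=QH'W+H''W$, where
$$
H'W=c_1t^k\Delta_z^hg,\qquad H''W=Q^*t^k\big(\Delta_z^{h-1}g-(\Delta_z^{h-1}g)|_{z=0}\big).
$$
Fix $(t,z)\in\Omega$ with $r>0$. The set $U=\{x\in\Omega_2\colon|x|<r\}$ contains the disc of radius $\min\{r,r_0\}$ about $0$, and $|g(t,\cdot)|\le\Phi(r)$ on $U$. By (\ref{eq:dd}),
$$|\Delta_z^{h'}g(t,\cdot)|\le C(1+1/r)^{h'}\Phi(r)\qquad(0\le h'\le h)$$
on $U$, and by continuity also at $z$. Using (\ref{eq:critical}) we get
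\begin{align*}
|H'W|&\le Cr^n(1+r)^h\Phi(r)\le CN^{-n}\phi(r),\\
|H''W|&\le Cr^{\kappa+n}(1+r)^{h-1}\Phi(r)\le CN^{-n}r^\kappa(1+r)^{-1}\phi(r)\le CN^{-n}\chi(r).\qedhere
\end{align*}
\end{proof}

\section{Analytic continuation of solutions}
\begin{Th}
\label{th:continuation}
Assume {\rm(A)--(C)} and let $(\Sigma_1,\Sigma_2)$ be admissible. If $w\in\CC[[t,z]]$ and $\To Lw\in\Eo(\Sigma_1,\Sigma_2)$, then $\To w\in\Eo(\Sigma_1,\Sigma_2)$.
\end{Th}
\begin{proof}
Choose $r_0$ and $\theta_0$ so small that $\To Lw$ is holomorphic on $\Omega$ and bounded there by $Ae^{Br^\rho}$. By Lemma \ref{le:lower} we can write $\sum_{n_{ml}>0}a_{ml}L_{ml}=QH'+H''$, where the norms of $H'$ and $H''$ tend to $0$ as $N\to\infty$. The norm of $J$ stays bounded. Fix $N>B$ so large that $H'+JH''$ has norm less than $1$ on $X_\phi$.

Let $w_0$ be the polynomial formed by the terms of $w$ of weight $<N$. The series $\To L(w-w_0)$ differs from $\To Lw$ by a polynomial and has no terms of weight $<N$. So it is $O(r^N)$ near the origin and $O(e^{Nr^\rho})$ on $\Omega$. Hence
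$$G=t^\nu z^\mu\,\To L(w-w_0)\in X_\chi.$$

Let $W\in X_\phi$ be the solution of $W+H'W+JH''W=JG$. By Lemma \ref{le:division},
$$
QW+QH'W+H''W=Q\cdot J(G-H''W)+H''W\equiv G.
$$
By (\ref{eq:transformed}) this means that $L\To^{-1}W=L(w-w_0)$. Since $L$ is injective, $\To w=\To w_0+W$, which belongs to $\Eo(\Sigma_1,\Sigma_2)$.
\end{proof}

\section{Summable solutions}
Let $d,\eta\in\RR$ and $p\in\NN$ be such that $\arg\lambda_k\in\eta+2\pi\ZZ/p$ for $k=1,\dots,M_1$. Put
\begin{equation}
\label{eq:directions}
\Sigma_1=\{d+2n\pi/p\colon n\in\ZZ\},\qquad\Sigma_2=\{(d+\eta+2n\pi/p)/q\colon n\in\ZZ\}.
\end{equation}
Both sets are finite modulo $2\pi$. Write $\Eo=\Eo(\Sigma_1,\Sigma_2)$. The space used in \cite{M} is $\Eo^*=\Eo(\{d\},\Sigma_2)$, and it equals $\Eo$ when $p=1$.

\begin{Th}[Main theorem]
\label{th:main}
Assume {\rm(A)--(C)} and let $f,v\in\Oo[[t]]_s$. Then {\rm(\ref{eq:goursat})} has exactly one formal solution $u$, and $u\in\Oo[[t]]_s$. Moreover:
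\begin{enumerate}
\item[(a)] $\To u\in\Eo$ if and only if $\To f,\To v\in\Eo$.
\item[(b)] Suppose that $\Bo_sf\in\Eo$, or merely that $\To f\in\Eo$. Then $\Bo_sv\in\Eo$ if and only if
$$\Bo_su\in\Eo(\Sigma_1,\emptyset)\cap\Eo(\emptyset,\Sigma_2).$$
In that case $u$ is $K$-summable in every direction of $\Sigma_1$, in particular in the direction $d$.
\item[(c)] If $\Bo_su\in\Eo^*$, then $\Bo_sf,\Bo_sv\in\Eo^*$. The same holds with $\Eo$ in place of $\Eo^*$.
\item[(d)] If $p=1$ or $\nu\in\{0,M_1\}$, and if $\Bo_sf,\Bo_sv\in\Eo^*$, then $u$ is $K$-summable in the direction $d$.
\end{enumerate}
\end{Th}
\begin{proof}
We first prove (a) and (b) for an arbitrary admissible pair $(\Sigma_1,\Sigma_2)$.

\medskip
\textit{Step 1.} The substitution $u=v+\partial_t^{-j}\partial_z^{-\alpha}w$ turns (\ref{eq:goursat}) into $Lw=f-P(\partial_t,\partial_z)v$. By Proposition \ref{pr:formal} there is exactly one formal solution. If $\To f,\To v\in\Eo$, then $\To u\in\Eo$ by Proposition \ref{pr:stable} and Theorem \ref{th:continuation}. The pair $(\emptyset,\emptyset)$ is admissible, so Proposition \ref{pr:compare} gives $u\in\Oo[[t]]_s$.

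Conversely, $f=P(\partial_t,\partial_z)u$ and $v=u-\partial_t^{-j}\partial_z^{-\alpha}\partial_t^j\partial_z^\alpha u$. So Proposition \ref{pr:stable} gives the other half of (a), and also (c).

\medskip
\textit{Step 2.} The ``only if'' part of (b) follows from (a) and Proposition \ref{pr:compare}. For the converse, note that $\Bo_sv$ is, up to a polynomial, a finite sum of terms $t^k\partial_t^k\Bo_su(0,z)/k!$ and $z^\beta\partial_z^\beta\Bo_su(t,0)/\beta!$. Terms of the first kind lie in $\Eo$ because $\Bo_su\in\Eo(\emptyset,\Sigma_2)$. Those of the second kind do because $\Bo_su\in\Eo(\Sigma_1,\emptyset)$.

\medskip
\textit{Step 3.} At a zero of $Q$ with $t,z\ne0$ we have $z^q=\lambda_kt$ for some $k$. Hence $q\arg z\in\arg t+\eta+2\pi\ZZ/p$, for any determinations of the arguments. So the pair (\ref{eq:directions}) is admissible. This proves (a), (b), and (d) for $p=1$.

If $\nu=0$, then $Q_1=1$ and $(\{d\},\Sigma_2)$ is admissible. If $\nu=M_1$, then $Q_2=1$ and $(\{d\},\emptyset)$ is admissible. Applying (b) to these pairs completes the proof of (d).
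\end{proof}

The case $p=1$, $f=0$ of the next statement is \cite[Theorem 5]{M}.

\begin{Cor}
Suppose in addition that $M_2=0$ and $\To f\in\Eo$. Then $u$ is $K$-summable in every direction of $\Sigma_1$ if and only if $\Bo_sv\in\Eo$.
\end{Cor}
\begin{proof}
The ``if'' part is contained in (b). Conversely, regard $u$ as the solution of the Goursat problem with $(j,\alpha)=(0,\kappa)$. Here (B) holds trivially, and (C) holds because the matrices are triangular with nonzero diagonal. The data $\tilde v$ of this problem form a polynomial in $z$ with summable coefficients, so $\Bo_s\tilde v\in\Eo$. Now apply (b), first to this problem and then to the original one.
\end{proof}

We finish with the examples announced in the introduction. In all three, $s=K=1$, $q=2$ and $d=\eta=0$. The first two concern $P=\partial_t-\partial_z^2$ with $(j,\alpha)=(1,0)$ and $p=1$. Here (A)--(C) hold, $\Sigma_1=\{0\}$ and $\Sigma_2=\{0,\pi\}$.

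\begin{Ex}[(M3) fails]
\label{ex:1}
Let $f=0$ and $v=1/(1+z^2)$, so that $\Bo_1v=v\in\Eo^*$. Then
$$
\Bo_1u=\sum_{k\geq0}\frac{v^{(2k)}(z)}{(2k)!}t^k=\frac{v(z+\sqrt t)+v(z-\sqrt t)}2.
$$
This rational function of $(t,z)$ is unbounded near $(x^2,x+i)$ for every $x>0$. For large $x$ these points lie in any given $\hat S_0\times\hat S_0$. Hence $\Bo_1u\notin\Eo^*$.
\end{Ex}

\begin{Ex}[separate continuation of $\Bo_sf$ is not enough]
\label{ex:2}
Let $v=0$ and $\Bo_1f=e^{tz^2}$. This function belongs to $\Eo(\Sigma_1,\emptyset)\cap\Eo(\emptyset,\Sigma_2)$. The only nonzero coefficients of $f$ are $f_{k,2k}=(2k)!^2/k!$. The recursion $u_{k+1,\beta}=u_{k,\beta+2}+f_{k\beta}$ gives, for some $C>0$ and all $t>0$,
$$
\Bo_1u(t,0)=\sum_{k\geq0}\frac{(2k)!^2}{k!\,(4k+2)!}t^{2k+1}\ge C^{-1}te^{t^2/C}.
$$
So $u$ is not $1$-summable in the direction $0$.
\end{Ex}

\begin{Ex}[(M4) fails for $p=2$]
\label{ex:3}
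Let $c=-1/2$, $P=(\partial_t-\partial_z^2)(\partial_t-c\partial_z^2)$ and $(j,\alpha)=(1,2)$. Then $\nu=1$, $\lambda_1=1$, $\lambda_2=c$ and $p=2$. Condition (C) holds, since $\det T_\sigma(n)=(-1)^{n+1}(1-c^{n+2})/(1-c)$. Define $u$ by
$$
u_{k,2m}=(1-c^k)e_{k+m},\qquad u_{k,2m+1}=0,\qquad\text{where}\quad e_0=0,\quad e_{k+1}=\frac{(-1)^k(2k)!}{1-c^{k+1}}.
$$
Then $u_{k+2,\beta}-(1+c)u_{k+1,\beta+2}+cu_{k,\beta+4}=0$, so $f=0$. Also $u(0,z)=0$ and $\partial_zu(t,0)=0$. Hence
$$
\Bo_1v=\sum_{k\ge1}\frac{(-1)^{k-1}t^k}{2k(2k-1)}=\sqrt t\arctan\sqrt t-\tfrac12\log(1+t)\in\Eo^*.
$$
On the other hand,
$$
\partial_z^2\Bo_1u(t,0)=\sum_{k\geq0}\frac{1-c^k}{1-c^{k+1}}(-t)^k=\frac1{1+t}-\frac3{2-t}+g(t),
$$
where $g$ is holomorphic for $|t|<4$. Because of the pole at $t=2$, $u$ is not $1$-summable in the direction $0$.
\end{Ex}

\section{Final remarks}
In Example \ref{ex:3} the singularity of the data at $t=-1$ reappears at $t=-\lambda_1/\lambda_2$. Admissibility rules out exactly this kind of transfer between directions. Parts (a) and (b) of Theorem \ref{th:main} were proved for every admissible pair, and for a given operator such a pair may be smaller than (\ref{eq:directions}). We have not determined the smallest set of directions that suffices for each operator.

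\end{document}
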